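\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\bS}{\mathbf{S}}\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bJ}{\mathbf{J}}\newcommand{\bI}{\mathbf{I}}
\newcommand{\bX}{\mathbf{X}}\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}\newcommand{\bU}{\mathbf{U}}
\newcommand{\bW}{\mathbf{W}}\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}\newcommand{\bL}{\mathbf{L}}
\newcommand{\bx}{\mathbf{x}}\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}\newcommand{\bmu}{\mathbf{m}}
\newcommand{\cV}{\mathcal{V}_0}\newcommand{\cG}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}\newcommand{\Id}{\mathrm{Id}}
\newcommand{\SNR}{\mathrm{SNR}}\newcommand{\SDR}{\mathrm{SDR}}
\newcommand{\mmse}{\mathrm{mmse}}\newcommand{\tr}{\mathrm{tr}}
\newcommand{\nn}[1]{[\![#1]\!]}

\begin{document}
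\title{Second-Order Optimality of Modulo-Lattice Modulation\\
for Joint Wyner-Ziv/Dirty-Paper Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Modulo-lattice modulation (MLM) is known to approach the optimum
distortion $D^{opt}$ of the quadratic-Gaussian joint
Wyner-Ziv/dirty-paper problem as the dimension $K$ grows. We find the
exact price of a finite dimension. With arbitrary side-information
sequences, the least expected distortion of any scheme exceeds
$D^{opt}$ by the fraction $(1+o(1))\sqrt{2(1-\rho^4)\ln K/K}$, where
$\rho=1/(1+\SNR)$, and MLM attains this value. The converse rests on
a bound on how well the decoder of any near-optimal scheme can
estimate the channel input. The same bound shows that, without
channel interference, no scheme that is optimal at one
signal-to-noise ratio (SNR) can outperform MLM at a higher one.
\end{abstract}

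\textbf{keywords:} joint source/channel coding, Wyner-Ziv problem,
dirty-paper channel, lattices, finite blocklength, expected
distortion, SNR mismatch.

\section{Introduction}

Suppose that a Wyner-Ziv (WZ) source \cite{WZ} is sent over a
dirty-paper channel (DPC) \cite{Costa}, one channel use per sample, in
blocks of length $K$:
\[
\bS=\bQ+\bJ,\qquad \bY=\bX+\bZ+\bI .
\]
The vectors $\bQ$ and $\bZ$ are independent and white Gaussian, with
variances $\sigma_Q^2$ and $N$, while $\bJ$ and $\bI$ are arbitrary.
The encoder sees $(\bS,\bI)$ and the decoder sees $(\bY,\bJ)$. They
may also share a random variable $\bU$, such as a dither, that is
independent of $(\bQ,\bZ)$. We require $\E\|\bX\|^2\le KP$ for every
$(\bJ,\bI)$. The distortion of a scheme is
\[
D=\sup_{\bJ,\bI}\frac1K\E\|\hat\bS-\bS\|^2 ,
\]
and $D_K^*$ is its infimum over all schemes. Throughout,
$\SNR=P/N\in(0,\infty)$ is fixed, logarithms are natural, and
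\[
\alpha_0=\frac{P}{P+N},\qquad \rho=1-\alpha_0,\qquad
D^{opt}=\rho\,\sigma_Q^2 .
\]

Separate source and channel coding gives $D_K^*\to D^{opt}$
\cite{MS}. Kochman and Zamir \cite{KZ} reached the same limit without
an information-bearing code, by reducing the analog source modulo a
lattice, a device that goes back to \cite{RFZ}. Their main result
\cite[Theorems 1 and 2]{KZ} bounds the distortion of this MLM scheme
in terms of lattice figures of merit, and concludes that it tends to
$D^{opt}$. Wilson, Narayanan and Caire \cite{WNC} obtained the limit
with a random codebook, and described infinite families of schemes
that share it. These results give no rate of convergence, and do not
say which of the many optimal schemes converges fastest.

In this work we settle both points by proving that
\begin{equation}\label{main}
D_K^*=D^{opt}\bigl(1+(1+o(1))\,\delta_K\bigr),\qquad
\delta_K=\sqrt{\frac{2(1-\rho^4)\ln K}{K}},
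\end{equation}
and that MLM achieves \eqref{main}.

Most second-order results for related problems fix a probability of
error or of excess distortion. This is the case for joint
source/channel coding \cite{WIK,KV}, for the DPC \cite{Scarlett}, and
for the discrete WZ problem, where the bounds of \cite{WKT,LiLi} were
recently completed to an exact characterization by Zhou \cite{Zhou}.
Such results do not determine the expected distortion, since
fluctuations may average out. Indeed, if $\bJ=\bI=\mathbf 0$ then
uncoded transmission attains $D^{opt}$ already for $K=1$. The closest
converse for expected distortion is due to Kochman, Ordentlich and
Polyanskiy \cite{KOP}. For a binary source over a binary symmetric
channel with bandwidth expansion, they prove a loss of
$\Omega(K^{-1/2})$, note that separation loses
$\Omega(\sqrt{\ln K/K})$, and leave the true order open. We follow
their idea that a good code must serve several nearby channels at
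once. For the WZ/DPC problem we are able to determine both the order
and the constant; we know of no earlier converse for it beyond
$D\ge D^{opt}$.

\hyphenation{broad-cast}
Section~\ref{sec:lat} provides the lattices we need.
Section~\ref{sec:mlm} states the two halves of \eqref{main} and proves
the direct one. Section~\ref{sec:conv} studies a fixed encoder under
varying noise levels, and derives from this both the converse and an
optimality result for broadcasting. Section~\ref{sec:disc} discusses
what remains open.

\section{Background: Lattices with a Small Noise Margin}\label{sec:lat}

For a lattice $\Lambda\subset\mathbb R^K$, let $\cV$ be the Voronoi
cell of the origin, and let $\bx\bmod\Lambda\in\cV$ be $\bx$ minus its
nearest lattice point. Note that $\|\bx\bmod\Lambda\|\le\|\bx\|$. In
MLM the decoder succeeds when a mixture of Gaussian noise and ``self
noise'' stays in $\cV$. The following shows that a power margin of
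$\delta_K$ suffices for a failure probability of order $K^{-1/2}$.

\begin{prop}\label{prop:lat}
\textbf{(Good lattices at margin $\delta_K$)}
Fix $0<\rho<1$. For all large $K$ there is a lattice with the
following properties. If $\bX$ is uniform over $\cV$, and $\bG$ is an
independent white Gaussian vector of variance $1-\rho^2-\delta_K$,
then
\[
\E\|\bX\|^2\le K,\qquad \E(\|\bX\|^2-K)_+\le6,\qquad
\Pr\{\bG-\rho\bX\notin\cV\}=O(K^{-1/2}).
\]
\end{prop}

The proof, in Appendix~\ref{app:lat}, combines known tools. It uses
Ordentlich's bound on the Voronoi cell of a random lattice \cite{Or},
and the comparison of self noise with a ball-shaped noise, as in
\cite{EZ,KW}.

\section{Modulo-Lattice WZ/DPC Coding at Finite Dimension}\label{sec:mlm}

With a dither $\bU$ uniform over $\cV$, the MLM scheme of \cite{KZ} is
\begin{equation}\label{mlm}
\bX=[\beta\bS+\bU-\alpha_C\bI]\bmod\Lambda,\qquad
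\hat\bS=\bJ+\frac{\alpha_S}{\beta}
\bigl([\alpha_C\bY-\bU-\beta\bJ]\bmod\Lambda\bigr).
\end{equation}
We take the lattice of Proposition~\ref{prop:lat}, scaled by
$\sqrt P$, and the factors
\begin{equation}\label{factors}
\alpha_C=\alpha_0,\qquad
\beta^2=(\alpha_0-\delta_K)\frac{P}{\sigma_Q^2},\qquad
\alpha_S=\frac{\alpha_0-\delta_K}{1-\delta_K}.
\end{equation}

\begin{theorem}\label{thm:ach}
\textbf{(Distortion of MLM)}
For large $K$ the scheme \eqref{mlm}, \eqref{factors} meets the power
constraint, and
\[
D\le D^{opt}\bigl(1+\delta_K+O(K^{-1/2})\bigr).
\]
\end{theorem}

\begin{theorem}\label{thm:conv}
\textbf{(Second-order optimality of MLM)}
Every sequence of schemes satisfies
\[
D\ge D^{opt}\bigl(1+(1-o(1))\,\delta_K\bigr).
\]
This holds even if $\bI=\mathbf 0$, and $\bJ$ is white Gaussian with
any variance that tends to infinity with $K$, both power and
distortion being averaged over $\bJ$.
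\end{theorem}

Together the theorems give \eqref{main}. We prove the first here and
the second in Section~\ref{sec:conv}.

\emph{Proof of Theorem~\ref{thm:ach}:}
Normalize $P=\sigma_Q^2=1$ and fix $(\bJ,\bI)$. Because of the dither,
$\bX$ is uniform over $\cV$ and independent of $(\bQ,\bZ)$, so the
power constraint holds. Substituting the encoder into the decoder
gives, as in \cite[Lemma 1]{KZ},
\[
\hat\bS-\bS=\frac{\alpha_S}{\beta}(\bT\bmod\Lambda)-\bQ,\qquad
\bT=\beta\bQ+\alpha_0\bZ-\rho\bX .
\]
Since $\alpha_0^2N=\alpha_0\rho$, the Gaussian part of $\bT$ has
variance $\beta^2+\alpha_0\rho=1-\rho^2-\delta_K$. Hence
$p_e=\Pr\{\bT\notin\cV\}=O(K^{-1/2})$.

The noise $\alpha_0\bZ-\rho\bX$ has power at most
$\alpha_0\rho+\rho^2=\rho$. Thus the event $\bT\in\cV$ contributes to
the distortion at most
\[
\frac1K\E\Bigl\|\frac{\alpha_S}{\beta}\bT-\bQ\Bigr\|^2
\le(1-\alpha_S)^2+\frac{\alpha_S^2}{\beta^2}\rho
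=\frac{\rho}{1-\delta_K}.
\]
On the complementary event, $\|\bT\bmod\Lambda\|\le\|\bT\|$ bounds the
normalized squared error by a constant times
$R=(\|\bQ\|^2+\|\bZ\|^2+\|\bX\|^2)/K$. By
Proposition~\ref{prop:lat} and the variance of a chi-square variable,
$\E(R-3-2N)_+=O(1/K)$. This event therefore contributes
$O(p_e+1/K)$, and the theorem follows. $\Box$

Three remarks help to interpret the result.

1. \textbf{Origin of the logarithm.} A margin $\delta$ raises the
distortion by the fraction $\delta$, and leaves a failure probability
of about $\exp\{-K\delta^2/(4(1-\rho^4))\}$. The two effects balance at
$\delta_K$. By Theorem~\ref{thm:conv}, no form of layering or unequal
protection improves on this balance.

2. \textbf{The decoder.} It is noted in \cite{KZ} that the decoder in
\eqref{mlm} is not the conditional-mean estimator. We now see that
replacing it cannot change the coefficient of $\sqrt{\ln K/K}$.

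3. \textbf{The interference.} Theorem~\ref{thm:ach} allows any $\bI$,
while Theorem~\ref{thm:conv} allows $\bI=\mathbf 0$. So the
interference costs nothing at second order, in parallel with
Scarlett's result for the DPC alone \cite{Scarlett}.

\section{Limits of Transmission under Uncertainty}\label{sec:conv}

In Section~\ref{sub:key} we state a property shared by all
near-optimal encoders. We apply it to a fixed SNR mismatch in
Section~\ref{sub:bc}, and to a vanishing one in Section~\ref{sub:pf}.

Take $P=\sigma_Q^2=1$, $s=\SNR$ and $\bI=\mathbf 0$. Let $\bJ$ be
white Gaussian of variance $\tau-1$, where $\tau=\tau_K\to\infty$, so
that $\bS$ has variance $\tau$. A scheme for arbitrary $\bJ$ keeps its
guarantees in this model. All estimates, entropies and mutual
informations below are conditioned on $\bU$ without further mention;
thus $\bX$ is a function of $\bS$. For random vectors or matrices we
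write
\[
\langle A,B\rangle=\tfrac1K\E\,\tr(A^TB),\qquad
\nn{A}^2=\langle A,A\rangle ,
\]
and $\mmse$ is also normalized by $K$. The symbol $\|\cdot\|$ is the
Euclidean or Frobenius norm, $C$ is a constant that depends only on
$s$, and $o_P(1)$ tends to zero in probability.

\subsection{Estimating the Channel Input}\label{sub:key}

For $t>0$ and $\gamma\ge1$ define
\[
\bY_t=\sqrt t\,\bX+\bZ_t,\qquad \bJ_\gamma=\bS+\bW_\gamma ,
\]
where $\bZ_t$ and $\bW_\gamma$ are independent white Gaussian noises,
independent of $\bS$, with variances $1$ and $1/(\gamma-1/\tau)$. Each
family is driven by a Brownian motion, so raising a parameter amounts
to adding an independent observation. Given $\bJ_\gamma$, the source
is white Gaussian of variance $1/\gamma$. Up to scaling,
$(\bJ_1,\bY_s)$ is the input of the decoder. Let
\begin{gather*}
D(\gamma,t)=\mmse(\bS|\bJ_\gamma,\bY_t),\qquad
M(\gamma,t)=\mmse(\bX|\bJ_\gamma,\bY_t),\\
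H(\gamma,t)=\tfrac1K h(\bS|\bJ_\gamma,\bY_t)-\tfrac12\ln 2\pi e ,
\end{gather*}
and let $\Sigma_{SS},\Sigma_{XS},\Sigma_{XX}$ be the blocks of the
posterior covariance matrix of $(\bS,\bX)$. We use the I-MMSE relation
\cite{GSV} and its derivative \cite{PP}:
\begin{equation}\label{immse}
\begin{gathered}
\partial_\gamma H=-D/2,\qquad \partial_tH=-M/2,\\
\partial_\gamma D=-\nn{\Sigma_{SS}}^2,\qquad
\partial_tM=-\nn{\Sigma_{XX}}^2,\qquad
\partial_tD=\partial_\gamma M=-\nn{\Sigma_{XS}}^2 .
\end{gathered}
\end{equation}
By Cauchy-Schwarz, $\nn{\Sigma_{SS}}\ge D$ and
$\nn{\Sigma_{XX}}\ge M$. The channel capacity, the maximum-entropy
property of the Gaussian, and linear estimation give
\begin{equation}\label{basic}
\frac1{\gamma(1+t)}\le e^{2H(\gamma,t)}\le D(\gamma,t),\qquad
M(\gamma,t)\le\mmse(\bX|\bY_t)\le\frac1{1+t}.
\end{equation}

Thus $M(1,s)\le\rho$ for every encoder. Near-optimality forces more.

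\begin{lemma}\label{lem:key}
\textbf{(Estimability of the channel input)}
If $s_K\to s$ and $D(1,s_K)\to\rho$, then
\[
M(1,s_K)\le\alpha_0\rho+o(1).
\]
\end{lemma}

This is the main technical step, and is proved in
Appendix~\ref{app:key}. The proof shows that $\bX$ is locally a linear
function of $\bS$, and that the zooming factor of this function cannot
exceed that of MLM.

\subsection{Broadcasting to a Stronger Receiver}\label{sub:bc}

Let one encoder serve two receivers with $\SNR_1<\SNR_2$, with
$\bI=\mathbf 0$, and with arbitrary side information of equal quality
$\sigma_Q^2$. Write $\SDR_i=\sigma_Q^2/D_i$.

\begin{theorem}\label{thm:bc}
\textbf{(Optimality of MLM under mismatch)}
If a sequence of schemes has $\SDR_1\to1+\SNR_1$, then
\[
\limsup_{K\to\infty}\SDR_2\le1+\frac{\SNR_1(1+\SNR_2)}{1+\SNR_1}.
\]
\end{theorem}

This pair is approached by MLM \cite[Theorem 4]{KZ}, and by the hybrid
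scheme of \cite{WNC}, where its optimality is left as a question.
Theorem~\ref{thm:bc} answers that question when the variance of $\bJ$
is unbounded.

\emph{Proof:}
Let $s=\SNR_1$, $\Delta=\SNR_2-\SNR_1$ and $M_1=M(1,s)$. From
$\partial_tM\le-M^2$ we get
$\int_s^{s+\Delta}M(1,t)\,dt\le\ln(1+\Delta M_1)$. By \eqref{immse},
\eqref{basic} and Lemma~\ref{lem:key},
\[
\SDR_2\le e^{-2H(1,s+\Delta)}\le(1+s)(1+\Delta M_1)
\le1+s+\alpha_0\Delta+o(1).
\]
The right side equals $1+\alpha_0(1+\SNR_2)+o(1)$. $\Box$

\subsection{Proof of Theorem~\ref{thm:conv}}\label{sub:pf}

The quantity that we track is
\[
\psi(t)=H(1,t)+\tfrac12\ln(1+t)
=\tfrac12\ln(1+t)-\tfrac1KI(\bS;\bY_t|\bJ_1).
\]
By \eqref{basic}, and since $I(\bS;\bY_t)\le\frac K2\ln(1+t)$,
\begin{equation}\label{psi}
\tfrac12\ln(D/\rho)\ge\psi(s),\qquad
\psi(t)\ge\tfrac1KI(\bJ_1;\bY_t).
\end{equation}
We will show that a good scheme survives a slight degradation of the
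channel, followed by a slight degradation of the side information.
Each of the two forces a contribution to $\psi(s)$. We begin with a
variant of the likelihood-ratio converse of \cite{KV}.

\begin{lemma}\label{lem:conc}
\textbf{(Concentration of distortion and power)}
Let a decoder observe $(\bJ_1,\bY_t)$, where $t=t_K\to s$, and attain
distortion $D$. Put
\[
x=(1+t)\frac{\|\hat\bS-\bS\|^2}{K},\qquad
y=\frac{1+t\|\bX\|^2/K}{1+t}.
\]
Then $\E|x+y-2|\le(1+t)D-1+O(K^{-1/2})$. If $D\to\rho$, then $x\to1$
and $y\to1$ in probability.
\end{lemma}

\emph{Proof:}
Fix $r>0$. Let $q$ and $\varphi$ be the centered white Gaussian
densities of variances $r(1+t)$ and $1/(r(1+t))$, and let
\[
\Gamma=\ln\frac{p(\bY_t|\bX)\,p(\bS|\bJ_1)}
{q(\bY_t)\,\varphi(\bS-\hat\bS)} .
\]
Integrating first over $\bS$ gives $\E e^{-\Gamma}=1$, so
$\E(-\Gamma)_+\le1$. Explicitly,
\[
\frac{2\Gamma}{K}=rx+\frac{\|\bY_t\|^2}{Kr(1+t)}
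-\frac{\|\bZ_t\|^2+\|\bQ\|^2}{K},
\]
which differs from $rx+y/r-2$ by $O(K^{-1/2})$ in $L^1$. Hence
\begin{equation}\label{rr}
\E(2-rx-y/r)_+=O(K^{-1/2}).
\end{equation}
Taking $r=1$ and using $\E y\le1$ proves the first claim. If
$D\to\rho$, it follows that $y=2-x+o_P(1)$. Then \eqref{rr} gives
$x\ge2/(1+r)-o_P(1)$ for $r>1$, and $x\le2/(1+r)+o_P(1)$ for $r<1$.
Let $r\to1$. $\Box$

From now on we assume $D\le\rho(1+\delta_K)$, since for other $K$
there is nothing to prove. Define
\[
V_Q=\frac{\alpha_0^2}{2}+\alpha_0\rho=\frac{1-\rho^2}{2},\qquad
V_Z=\frac{\rho^2(1-\rho^2)}{2},\qquad
V=V_Q+V_Z=\frac{1-\rho^4}{2}.
\]
Fix $0<\zeta<1/2$, and set
\[
\theta_0=\sqrt{\frac{(1-2\zeta)\ln K}{KV}},\qquad
s'=s-(1-\rho^2)\theta_0,\qquad \bY'=\bY_{s'} .
\]
Write $\bW=\bW_1$, whose variance $\sigma_W^2\ge1$ tends to one. For a
function $\tilde\bb$ of $(\bS,\bY')$ with
$\|\tilde\bb\|^2=K\alpha_0\rho$, define the perturbed side information
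\begin{equation}\label{tilt}
\bJ^\theta=\bS+(1+\theta\alpha_0/2)\bW+\theta\tilde\bb,
\qquad0\le\theta\le\theta_0 .
\end{equation}

\begin{lemma}\label{lem:tilt}
\textbf{(Robustness to the perturbations)}
For any such $\tilde\bb$ and any sequence
$\theta=\theta_K\in[0,\theta_0]$,
\[
\mmse(\bS|\bJ^\theta,\bY')\le\rho+o(1).
\]
\end{lemma}

\emph{Proof:}
Feed the original decoder with $(\bJ^\theta,\lambda\bY')$ in place of
$(\bJ_1,\bY_s)$, where $\lambda=1+(s-s')/(2s+4)$. Let $\widetilde\Pr$
be the new joint law of the source and the decoder input, and $\Pr$
the original one.

For small $z$, the log-likelihood ratio of
$\mathcal N(\bmu,(1+z)^2\Id)$ to $\mathcal N(\mathbf 0,\Id)$ has,
under the former, mean $\|\bmu\|^2/2+K(z^2+O(z^3))$ and variance
$O(\|\bmu\|^2+Kz^2)$. We apply this twice. For the channel output
given $\bS$, we have $\bmu=(\lambda\sqrt{s'}-\sqrt s)\bX$ and
$z=\lambda-1$. By Lemma~\ref{lem:conc}, $\|\bX\|^2/K\to1$ in
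probability, so the mean is
\[
(1+o_P(1))\frac{K(s-s')^2}{4s(s+2)}
=(1+o_P(1))\frac{K\theta_0^2V_Z}{2}.
\]
For the side information given $(\bS,\bY')$, we have
$\bmu=\theta\tilde\bb/\sigma_W$ and $z=\theta\alpha_0/2$, so the mean
is at most $(1+o(1))K\theta_0^2V_Q/2$. Both variances are of order at
most $\ln K$ with probability tending to one. As
$K\theta_0^2V=(1-2\zeta)\ln K$, every event $A$ satisfies
\[
\widetilde\Pr(A)\le K^{(1-\zeta)/2}\Pr(A)+o(1).
\]

Take $A=\{x+y-2>c\}$, with $c>0$ fixed and $x,y$ as in
Lemma~\ref{lem:conc} for $t=s$. That lemma gives
$\Pr(A)=O(\delta_K)$, hence $\widetilde\Pr(A)\to0$. The law of $y$ is
unchanged, so $\|\hat\bS-\bS\|^2/K\le\rho+o_P(1)$ under
$\widetilde\Pr$. Finally, replace $\hat\bS$ by $\bJ^\theta$ whenever
they are more than $3\sqrt K$ apart. This happens with vanishing
probability, and makes the normalized squared error uniformly
integrable. $\Box$

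In particular $D(1,s')\to\rho$. The next lemma chooses $\tilde\bb$ as
the direction in which the decoder is biased.

\begin{lemma}\label{lem:leak}
\textbf{(Information about the side information)}
We have
$\frac1KI(\bJ_1;\bY')\ge(V_Q-o(1))\,\theta_0$.
\end{lemma}

\emph{Proof:}
Let $\bJ'=\bS+\bW'$, where $\bW'$ is an independent copy of $\bW$, and
define
\[
\be'=\bS-\E[\bS|\bJ',\bY'],\qquad \bb=\E[\be'|\bS,\bY'],\qquad
\tilde\bb=\sqrt{K\alpha_0\rho}\;\bb/\|\bb\| ,
\]
with an arbitrary direction if $\bb=\mathbf 0$. Let
$\be_\theta=\bS-\E[\bS|\bJ^\theta,\bY']$, for an arbitrary sequence
$\theta\in[0,\theta_0]$. By Lemma~\ref{lem:tilt}, $\nn{\be'}^2$ and
$\nn{\be_\theta}^2$ are at most $\rho+o(1)$. We first show that
\begin{equation}\label{bias}
\nn{\be_\theta+\rho\bW-\bb}\to0 .
\end{equation}

Since $\nn{\bJ^\theta-\E[\bS|\bJ',\bY']}^2\le1+\rho+o(1)$, the
Gaussian entropy bound gives
$I(\bS;\bJ^\theta|\bJ',\bY')\le\frac K2\ln(1+\rho)+o(K)$. With
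\eqref{basic}, this yields
\[
\mmse(\bS|\bJ^\theta,\bJ',\bY')\ge\frac{\rho}{1+\rho}-o(1).
\]
Now consider the two estimators
\[
\frac{\E[\bS|\bJ^\theta,\bY']+\rho\bJ'}{1+\rho},\qquad
\frac{\E[\bS|\bJ',\bY']+\rho\bJ^\theta}{1+\rho}.
\]
Up to $o(1)$ in $\nn{\cdot}$, their errors are
$(\be_\theta-\rho\bW')/(1+\rho)$ and $(\be'-\rho\bW)/(1+\rho)$. Each
numerator is a difference of independent terms, so each error has
power at most $\rho/(1+\rho)+o(1)$. By the orthogonality principle,
both estimators are within $o(1)$ of the conditional mean, and so of
each other. That is, $\nn{(\be_\theta+\rho\bW)-(\be'+\rho\bW')}\to0$.
Averaging over $\bW'$ proves \eqref{bias}.

Lemma~\ref{lem:conc} with $t=s'$ gives $\|\be_0\|^2/K\to\rho$ in
probability. As $\bW$ is independent of $\bb$, \eqref{bias} for
$\theta=0$ implies $\|\bb\|^2/K\to\rho-\rho^2=\alpha_0\rho$ in
probability. Hence $\langle\bb,\tilde\bb\rangle\ge\alpha_0\rho-o(1)$.

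Given $\bY'$, the density $p_\theta$ of $\bJ^\theta$ is a Gaussian
mixture, with
\[
-\nabla\ln p_\theta(\bJ^\theta|\bY')
=\frac{\E[\bW|\bJ^\theta,\bY']}{(1+\theta\alpha_0/2)\sigma_W^2}.
\]
Up to $o(1)$ in $\nn{\cdot}$, this equals $\bW+\be_\theta$ by
\eqref{tilt}, and therefore $\alpha_0\bW+\bb$ by \eqref{bias}.
Differentiate $-\E\ln p_\theta(\bJ^\theta|\bY')$, and recall that
$\partial_\theta\ln p_\theta$ has zero mean:
\[
\frac1K\frac{d}{d\theta}h(\bJ^\theta|\bY')
=\Bigl\langle\alpha_0\bW+\bb,\ \frac{\alpha_0}{2}\bW+\tilde\bb
\Bigr\rangle+o(1)\ge V_Q-o(1).
\]
The bound is uniform in $\theta$, because the sequence was arbitrary.
On the other hand, $\nn{\bJ^{\theta_0}}\le\nn{\bJ_1}+C\theta_0$, and
$\bJ_1$ is white Gaussian of variance at least $\tau$. Thus
\[
h(\bJ_1|\bY')+K\theta_0(V_Q-o(1))\le h(\bJ^{\theta_0}|\bY')
\le h(\bJ_1)+CK\theta_0/\sqrt\tau ,
\]
and the lemma follows from $\tau\to\infty$. $\Box$

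\emph{Proof of Theorem~\ref{thm:conv}:}
Since $D(1,s')\to\rho$, Lemma~\ref{lem:key} gives
$M(1,t)\le M(1,s')\le\alpha_0\rho+o(1)$ for all $t\in[s',s]$. On this
interval,
\[
\psi'(t)=\frac12\Bigl(\frac1{1+t}-M(1,t)\Bigr)\ge\frac{\rho^2}{2}-o(1),
\]
so that $\psi(s)-\psi(s')\ge(V_Z-o(1))\theta_0$. Combining this with
\eqref{psi} and Lemma~\ref{lem:leak},
\[
\frac D\rho-1\ge\ln\frac D\rho\ge2\bigl(V_Z+V_Q-o(1)\bigr)\theta_0
=\bigl(\sqrt{1-2\zeta}-o(1)\bigr)\delta_K .
\]
Letting $\zeta\to0$ completes the proof. $\Box$

\section{Discussion: Delay and Open Cases}\label{sec:disc}

By \eqref{main}, the least dimension that brings the distortion within
a factor $1+\epsilon$ of $D^{opt}$ is
\[
K=(4+o(1))\,(1-\rho^4)\,\epsilon^{-2}\ln(1/\epsilon),
\qquad\epsilon\to0 .
\]
To leading order, then, no scheme has a smaller delay than MLM. The
statement is asymptotic, and we do not quantify the $o(1)$ term of the
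converse.

The converse uses the fact that $\bJ$ may be strong. Some assumption
of this kind is needed, since there is no loss when
$\bJ=\bI=\mathbf 0$. We do not determine the loss for a Gaussian $\bJ$
of fixed variance, or for the pure dirty-paper case $\bJ=\mathbf 0$;
there Theorem~\ref{thm:ach} is only an upper bound. The binary problem
of \cite{KOP} is also outside the scope of our proof, which relies on
Gaussian estimation identities.

\appendices
\section{Proof of Proposition~\ref{prop:lat}}\label{app:lat}

Put $r^2=K-7$, $r_1=rK^{1/K}$ and $r_2=rK^{-2/K}$. Draw $\Lambda$ from
the Haar-Siegel measure on lattices whose cell volume is that of a
ball of radius $r$. We use two facts about this ensemble. First, the
expected number of nonzero lattice points in a fixed set is the volume
of the set divided by the cell volume \cite{Siegel}. Second, for $\bX$
uniform over $\cV$ and any $z>0$ \cite{Or},
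\[
\E_\Lambda\Pr\{\|\bX\|>z\}\le\frac1{1+(z/r)^K}.
\]
Integrating the latter gives
$\E_\Lambda\E(\|\bX\|^2-r^2)_+\le2r^2/(K-2)$.

Let $\bT=\bG-\rho\bX$. If $\bT\notin\cV$, then one of the following
occurs:
\begin{itemize}
\item[(a)] $\|\bX\|>r_1$;
\item[(b)] $\|\bX\|\le r_1$, and a nonzero lattice point lies within
$r_2$ of $\bT$;
\item[(c)] $\|\bX\|\le r_1$ and $\|\bT\|>r_2$.
\end{itemize}
The average probability of (a) is at most $1/K$. For (b), the density
of $\bX$ on the ball of radius $r_1$ is at most $K$ times the uniform
density on that ball, which does not depend on $\Lambda$. The average
probability of (b) is therefore at most $K(r_2/r)^K=1/K$.

By Markov's inequality, some lattice has both
$\E(\|\bX\|^2-r^2)_+\le6r^2/(K-2)\le6$ and a total probability of at
most $6/K$ for (a) and (b). The first two claims of the proposition
follow.

For (c), note that $r_1^2$ and $r_2^2$ are $K+O(\ln K)$. Let
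$v=1-\rho^2-\delta_K$ and $\lambda=\delta_K/(2(1-\rho^4))$. For
$\|\bx\|\le r_1$,
\begin{align*}
\ln\E e^{\lambda\|\bG-\rho\bx\|^2}
&=-\frac K2\ln(1-2\lambda v)
+\frac{\lambda\rho^2\|\bx\|^2}{1-2\lambda v}\\
&\le\lambda K(v+\rho^2)+\lambda^2K(v^2+2v\rho^2)+o(1).
\end{align*}
Here $v+\rho^2=1-\delta_K$ and $v^2+2v\rho^2\le1-\rho^4$. The Chernoff
bound on the probability of (c) is thus
\[
\exp\Bigl\{-\frac{K\delta_K^2}{4(1-\rho^4)}+o(1)\Bigr\}=O(K^{-1/2}).
\qquad\Box
\]

\section{Proof of Lemma~\ref{lem:key}}\label{app:key}

We write $s$ for $s_K$, which changes $\rho$ and $\alpha_0$ by $o(1)$.
Fix a small $\epsilon>0$, and let $n=\lceil\epsilon^{-4}\rceil$. Terms
$o(1)$ refer to $K\to\infty$ with $\epsilon$ fixed. We write
$a\lesssim b$ if $a\le b+c(\epsilon)+o(1)$, where $c(\epsilon)\to0$ as
$\epsilon\to0$. It suffices to prove $M(1,s)\lesssim\alpha_0\rho$.

The scheme may break down as soon as the SNR drops below $s$, so we
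cannot differentiate at $(1,s)$. Instead we work with slightly better
side information and a slightly worse channel. Let $u$ range over
$\{n^{-1},n^{-2},\dots,n^{-n}\}$, so that $o(1)/u=o(1)$, and define
\[
\bar M(\gamma)=\frac1u\int_0^uM(\gamma,s-v)\,dv
=\frac2u\bigl[H(\gamma,s-u)-H(\gamma,s)\bigr].
\]
Part A collects estimates near $(1,s)$. Part B shows that
$M(1,s)\lesssim\bar M(\gamma)$ for $\gamma$ near one, and Part C shows
that $\bar M(\gamma)\lesssim\alpha_0\rho$ for some such $\gamma$.

\subsection{The Posterior near the Design Point}

Let $g(\gamma)=1/(\gamma+s)$. By assumption and \eqref{basic}, both
$D(1,s)$ and $e^{2H(1,s)}$ equal $\rho+o(1)$. From
$\partial_\gamma D\le-D^2$ we get $D(\gamma,s)\le g(\gamma)+o(1)$.
Integrating $\partial_\gamma H=-D/2$ then gives
$e^{2H(\gamma,s)}\ge g(\gamma)-o(1)$. Hence, uniformly on $[1,3]$,
\begin{equation}\label{gauss}
D(\gamma,s)=g(\gamma)+o(1),\qquad e^{2H(\gamma,s)}=g(\gamma)+o(1).
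\end{equation}

At SNR $s-v$, with $0\le v\le u$, put
$\chi(\gamma)=D(\gamma,s-v)-g(\gamma)\ge-o(1)$ and
$R_\gamma=\Sigma_{SS}-g(\gamma)\Id$. By \eqref{immse},
\[
\nn{R_\gamma}^2=-\chi'(\gamma)-2g(\gamma)\chi(\gamma),
\]
so $\chi$ is non-increasing up to $o(1)$. Also
$0\le H(\gamma,s-v)-H(\gamma,s)\le v/2$, which gives
$\int_1^{1+\epsilon}\chi\le v+o(1)$. Therefore
\begin{equation}\label{iso}
\chi(\gamma)\le\frac v\epsilon+o(1)\ \ \text{on }[1+\epsilon,3],
\qquad
\int_{1+\epsilon}^3\nn{R_\gamma}^2d\gamma\le\frac v\epsilon+o(1).
\end{equation}

Next, $D(\gamma,s-u)\ge e^{2H(\gamma,s)}e^{u\bar M(\gamma)}$, so by
\eqref{gauss},
\begin{equation}\label{slope}
-u\bar M'(\gamma)=D(\gamma,s-u)-D(\gamma,s)
\ge u\,g(\gamma)\bar M(\gamma)-o(1).
\end{equation}
As $(1/g)'=1$, it follows that $\bar M/g$ is non-increasing on
$[1,3]$, up to $o(1)$.

\subsection{Trading SNR for Side Information}

We show that for each $u$ and each $\gamma\in[1,1+2\epsilon]$,
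\begin{equation}\label{trade}
M(1,s)\le\bar M(\gamma)+C\epsilon^{1/4}+o(1).
\end{equation}
Let $O=(\bJ_1,\bY_{s-u})$. Split the rest of the channel observation
into $k$ increments $\xi_i=\sqrt\eta\,\bX+\mathbf N_i$, where
$\eta=u/k$ and the $\mathbf N_i$ are independent standard Gaussian
vectors. Write $\xi=(\xi_1,\dots,\xi_k)$. Introduce the auxiliary
observation
\[
\bL=\sqrt a\,\hat\bS+\mathbf N,\qquad
\hat\bS=\E[\bS|O,\xi],\qquad a=\sqrt\epsilon ,
\]
with independent standard Gaussian noise $\mathbf N$. It adds nothing
to $(O,\xi)$, but it keeps the estimate of $\bS$ accurate when $\xi$
is removed.

\emph{Step 1: $\bL$ reveals little about the channel noise.}
Let $\xi^*$ be a conditionally independent copy of $\xi$ given
$(\bS,O)$, and $\hat\bS^*$ the corresponding estimate. By
\eqref{basic}, both estimates are within squared distance
$D(1,s)-D(1,s+u)\le u+o(1)$ of $\E[\bS|O,\xi,\xi^*]$. Hence
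\[
\mmse(\hat\bS|\bS,O)=\tfrac12\nn{\hat\bS-\hat\bS^*}^2\le2u+o(1),
\]
and the Gaussian capacity bound gives
\begin{equation}\label{ell}
\ell:=\tfrac1KI(\xi;\bL|\bS,O)\le au+o(1).
\end{equation}

\emph{Step 2: given $\bL$, the increments carry about $uM(1,s)/2$.}
Let $\cG_i=(O,\xi_1,\dots,\xi_{i-1},\bL)$, and put
\[
M_i=\mmse(\bX|\cG_i),\qquad I_i=\tfrac1KI(\bS;\xi_i|\cG_i),\qquad
\ell_i=\tfrac1KI(\mathbf N_i;\bL|\bS,O,\xi_1,\dots,\xi_{i-1}).
\]
Then $1\ge M_1\ge\dots\ge M_{k+1}=M(1,s)$ and $\sum_i\ell_i=\ell$.
Draw $\bS'$ from the posterior given $\cG_{i+1}$, conditionally
independently of $\bS$, and let $\bX'$ be its encoding. By symmetry
$\langle\xi_i,\bX'-\bX\rangle=0$, so
\[
\langle\mathbf N_i,\bX'-\bX\rangle=\sqrt\eta\,M_{i+1}.
\]
The average divergence of the law of $\mathbf N_i$ from the standard
Gaussian is $K\ell_i$ given $(\bS,\cG_i)$. Given $(\bS,\bS',\cG_i)$ it
is at most $K(\ell_i+I_i)$, because
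\[
I(\xi_i;\bS'|\bS,\cG_i)\le I(\xi_i,\bS;\bS'|\cG_i)
=I(\xi_i;\bS'|\cG_i)=KI_i .
\]
The squared norm of the mean of any law is at most twice its
divergence from the standard Gaussian. Split $\bX'-\bX$ at
$\E[\bX|\cG_i]$, and apply Cauchy-Schwarz to the two parts:
\[
\sqrt\eta\,M_{i+1}\le\sqrt{M_i}
\bigl(\sqrt{2I_i+2\ell_i}+\sqrt{2\ell_i}\bigr).
\]
Since $2M_{i+1}-M_i\le M_{i+1}^2/M_i\le1$, this implies
\[
2I_i+2\ell_i\ge\eta(2M_{i+1}-M_i)-2\sqrt{2\eta\ell_i}
\]
(which is trivial if $M_i=0$). We sum over $i$, using
$\sum_i(2M_{i+1}-M_i)\ge kM(1,s)-1$. The quantities
$I(\bS;\xi|O,\bL)$ and $\ell$ do not depend on $k$, because
$\sum_i\xi_i$ is a sufficient statistic. Letting $k\to\infty$,
\begin{equation}\label{inc}
\tfrac2KI(\bS;\xi|O,\bL)\ge uM(1,s)-2\ell-2\sqrt{2u\ell}.
\end{equation}

\emph{Step 3: replacing $\bL$ by side information.}
By the I-MMSE relation and the monotonicity of the MMSE,
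\[
\frac a2\,\mmse(\hat\bS|O,\bL)\le\frac1KI(\xi;\bL|O)
\le\frac1KI(\bS;\bL|O)+\ell\le\frac1KI(\bS;\xi|O)+\ell
\le\frac u2+\ell .
\]
Thus $\mmse(\bS|O,\bL)\le\rho+u/a+2u+o(1)$. Let $\bJ^+$ be the
independent observation of $\bS$, at SNR $\gamma-1$, that turns
$\bJ_1$ into $\bJ_\gamma$. By \eqref{gauss},
\[
\tfrac2KI(\bS;\bJ^+|O,\bL,\xi)=\ln(1+(\gamma-1)\rho)+o(1),
\]
whereas
$\frac2KI(\bS;\bJ^+|O,\bL)\le\ln(1+(\gamma-1)\mmse(\bS|O,\bL))$.
Subtracting,
\begin{equation}\label{swap}
\tfrac2KI(\bJ^+;\xi|O,\bL)\le2\epsilon u(1/a+2)+o(1).
\end{equation}
Finally, the chain rule gives
\[
I(\bS;\xi|O,\bL)\le I(\bJ^+;\xi|O,\bL)+I(\bS;\xi|O,\bJ^+)+K\ell ,
\]
and the middle term equals $Ku\bar M(\gamma)/2$. With \eqref{ell},
\eqref{inc} and \eqref{swap}, we obtain
\[
M(1,s)\le\bar M(\gamma)+2\epsilon(1/a+2)+4a+2\sqrt{2a}+o(1),
\]
which is \eqref{trade}.

\subsection{Local Linearity and the Zooming Factor}

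\emph{Step 1: choice of $u$ and $\gamma$.}
Since $M$ is monotone in the SNR and lies in $[0,1]$, one of the $n$
values of $u$ satisfies
\[
\int_1^3\bigl[M(w,s-u)-M(w,s-u/n)\bigr]dw\le2/n .
\]
Fix this $u$. From now on $\bY=\bY_{s-v}$, where $v$ is uniform on
$[u/n,u]$, is known to all estimators, and is averaged over in
$\nn{\cdot}$ and $\langle\cdot,\cdot\rangle$. The argument $w$ in
$\Sigma(w)$ refers to the side information $\bJ_w$. By \eqref{immse}
and \eqref{iso},
\[
\int_1^3\nn{\Sigma_{XX}(w)}^2dw\le\frac4{nu},\qquad
\int_{1+\epsilon}^3\nn{R_w}^2dw\le\frac u\epsilon+o(1).
\]
Hence there is a $\gamma\in[1+\epsilon,1+2\epsilon]$ such that, at
both $w=\gamma$ and $w=\gamma':=2\gamma-1/\tau$,
\begin{equation}\label{generic}
\nn{\Sigma_{XX}(w)}^2\le\frac{C}{\epsilon nu},\qquad
\nn{R_w}^2\le\frac{Cu}{\epsilon^2},\qquad\text{so}\quad
\nn{\Sigma_{XX}(w)}\,\nn{R_w}\le C\sqrt\epsilon .
\end{equation}
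Note that $\bJ_{\gamma'}$ is equivalent to a pair
$(\bJ_\gamma,\bJ'_\gamma)$ with independent noises. Put
\[
\mu=\bar M(\gamma),\qquad B=\frac{\mu}{g(\gamma)},\qquad
F=\frac{\Sigma_{XS}(\gamma)}{g(\gamma)},\qquad
F''=\frac{\Sigma_{XS}(\gamma')}{g(\gamma')},
\]
and let $F'$ be the analogue of $F$ for $\bJ'_\gamma$. One may think
of $F$ as the local linear map from $\bS$ to $\bX$.

\emph{Step 2: $\nn{F''}^2\lesssim B\lesssim\nn{F}^2$.}
By \eqref{immse}, \eqref{iso} and \eqref{slope},
\[
\nn{\Sigma_{XS}(\gamma)}^2
=\frac{D(\gamma,s-u)-D(\gamma,s-u/n)}{u(1-1/n)}
\ge g(\gamma)\mu-\frac1{n\epsilon}-o(1),
\]
which is the second inequality. For the first, positivity of the joint
covariance gives $\Sigma_{XS}=\Sigma_{XX}^{1/2}A\Sigma_{SS}^{1/2}$,
with $A$ of operator norm at most one. Thus
\[
\|\Sigma_{XS}\|^2=\tr(A^T\Sigma_{XX}A\,\Sigma_{SS})
\le g(w)\,\tr\Sigma_{XX}+\|\Sigma_{XX}\|\,\|R_w\| .
\]
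At $w=\gamma'$, \eqref{generic} yields
$\nn{F''}^2\lesssim\bar M(\gamma')/g(\gamma')$. This is at most
$B+o(1)$, by the end of Part A.

\emph{Step 3: removing large singular values.}
At $w=\gamma$, let $\Pi$ project onto the right singular vectors of
$\Sigma_{XS}$ whose singular values exceed $\omega$, where
$\omega^2=1/(u\sqrt n)$. Then $\|\Pi\|\le\|\Sigma_{XS}\Pi\|/\omega$.
The factorization of Step 2, with $g\le1$, gives
\[
\|\Sigma_{XS}\Pi\|^2\le\|\Sigma_{XX}\|\,\|\Pi\Sigma_{SS}\Pi\|
\le\|\Sigma_{XX}\|
\bigl(\|R_\gamma\|+\|\Sigma_{XS}\Pi\|/\omega\bigr).
\]
Hence $\|\Sigma_{XS}\Pi\|^2\le2\|\Sigma_{XX}\|\|R_\gamma\|
+\|\Sigma_{XX}\|^2/\omega^2$. By \eqref{generic}, the matrix
$T=F(\Id-\Pi)$ satisfies $\nn{F-T}^2\le C\sqrt\epsilon$. Its operator
norm is at most $C\omega$, and
$\langle T,F\rangle=\nn{T}^2\gtrsim B$.

\emph{Step 4: $F$ hardly depends on the side-information noise.}
As $w$ grows, the posterior means of $\bX$ and $\bS$ are
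square-integrable martingales, with differentials
$\Sigma_{XS}\,d\mathbf B_w$ and $\Sigma_{SS}\,d\mathbf B_w$ for the
innovation Brownian motion $\mathbf B$. (This is the filtering
computation familiar from stochastic localization \cite{Eldan}.) Since
$T$ is bounded and is a function of $(\bJ_\gamma,\bY)$, the It\^o
isometry gives, for $w\ge\gamma$,
\[
\frac d{dw}\langle T,\Sigma_{XS}(w)\rangle
=-\langle T,\Sigma_{XS}(w)\Sigma_{SS}(w)\rangle,
\quad\text{that is,}\quad
\frac d{dw}\frac{\langle T,\Sigma_{XS}(w)\rangle}{g(w)}
=-\frac{\langle T,\Sigma_{XS}(w)R_w\rangle}{g(w)} .
\]
By \eqref{immse}, $\int_\gamma^{\gamma'}\nn{\Sigma_{XS}(w)}^2dw\le1$.
So Cauchy-Schwarz gives
\[
|\langle T,F''-F\rangle|\le C\omega\sqrt{u/\epsilon}+o(1)
\le C\sqrt\epsilon+o(1).
\]
Consequently
\[
\nn{F''-T}^2=\nn{F''}^2-2\langle T,F''\rangle+\nn{T}^2
\lesssim B-\nn{T}^2\lesssim0 .
\]
Thus $\nn{F''-F}\lesssim0$, and by symmetry $\nn{F''-F'}\lesssim0$.
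The matrices $F$ and $F'$ are i.i.d. given $(\bS,\bY)$, so
\begin{equation}\label{stable}
\nn{\E[F|\bS,\bY]}^2=\nn{F}^2-\tfrac12\nn{F-F'}^2\gtrsim B .
\end{equation}

\emph{Step 5: two bounds on a conditional variance.}
Let $\hat\bX=\E[\bX|\bJ_\gamma,\bY]$. Its Jacobian in $\bJ_\gamma$ is
$(\gamma-1/\tau)\Sigma_{XS}$, so Gaussian integration by parts gives
$\E[\hat\bX\bW_\gamma^T|\bS,\bY]=\E[\Sigma_{XS}|\bS,\bY]$. Projecting
$\hat\bX$ onto linear functions of $\bW_\gamma$, as in \cite{Cac}, and
using \eqref{stable},
\[
\mmse(\hat\bX|\bS,\bY)
\ge(\gamma-1/\tau)\,g(\gamma)^2\,\nn{\E[F|\bS,\bY]}^2
\gtrsim\gamma g(\gamma)\mu\ge\rho\mu .
\]
For an upper bound, let $\bX_0=\E[\bX|\bY]$, and estimate $\hat\bX$ by
$\bX_0+(1-z)(\bX-\bX_0)$, which is a function of $(\bS,\bY)$. By
orthogonality, its error has power
\[
z^2\nn{\bX-\bX_0}^2+(1-2z)\nn{\bX-\hat\bX}^2 .
\]
Here $\nn{\bX-\bX_0}^2\lesssim\rho$ by \eqref{basic}, and
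$\nn{\bX-\hat\bX}^2=\mu+O(1/n)$. Choosing $z=\mu/\rho$ and comparing
the two bounds,
\[
\rho\mu\lesssim\mu-\mu^2/\rho .
\]
Hence $\mu\lesssim(1-\rho)\rho=\alpha_0\rho$. Together with
\eqref{trade}, this proves Lemma~\ref{lem:key}. $\Box$

\end{document}
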